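\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\bar}{\overline}
\newcommand{\av}[1]{\langle #1\rangle_n}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Extremal dependence of random scale constructions with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiplying a random vector $(W_1,W_2)$ by an independent factor $R>0$ can change its extremal dependence. Existing results describe the change for particular pairs of tail classes. We remove the restriction to tail classes. For common margins and any $R$, the tail dependence coefficient of the product, if it exists, is determined by $(W_1,W_2)$ and the order at which the moments of $R$ become infinite; one further marginal quantity enters in a critical case. Under Breiman's moment condition, we characterize the vectors $(W_1,W_2)$ for which existence of this coefficient forces $R$ to be regularly varying. The residual tail dependence coefficient is given by a variational formula that holds for all tails. A closed form covers the usual classes and settles the combinations of Weibull and log-Weibull tails left open by Engelke, Opitz and Wadsworth. For these classes we also obtain the joint decay rate in every direction, with unequal margins and in any dimension.
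\end{abstract}

\section{Introduction}
\label{sec:intro}

Many models for multivariate and spatial extremes have the form
\begin{equation}\label{eq:model}
(X_1,X_2)=R(W_1,W_2),\qquad R>0 \text{ independent of } (W_1,W_2)\in[0,\infty)^2,
\end{equation}
with a radial variable $R$ and angular variables $W_1,W_2$. Write $\bar C_X(q)=\P\{X_1>F_{X_1}^{-1}(q),X_2>F_{X_2}^{-1}(q)\}$. The joint upper tail is usually summarized by the tail dependence and residual tail dependence coefficients,
\begin{equation}\label{eq:coef}
\chi_X=\lim_{q\to1}\frac{\bar C_X(q)}{1-q},\qquad \eta_X=\lim_{q\to1}\frac{\log(1-q)}{\log \bar C_X(q)}.
\end{equation}
The vector is asymptotically dependent if $\chi_X>0$ and asymptotically independent if $\chi_X=0$. The second limit exists in particular under the condition of \citet{LT97},
\begin{equation}\label{eq:LT}
\bar C_X(q)=\ell(1-q)(1-q)^{1/\eta_X},\qquad \ell \text{ slowly varying at zero}.
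\end{equation}

The most extensive study of \eqref{eq:model} is that of \citet{EOW19}, henceforth EOW. They compute $\chi_X$ and $\eta_X$ for a catalogue of tail classes of $R$, $W_j$ and $\min(W_1,W_2)$, mostly with $W_1\overset{d}{=}W_2$. Each entry rests on tail asymptotics for a product, and there are gaps where these are unavailable. The combinations of Weibull and log-Weibull tails are stated as open problems. Light log-Weibull tails are treated only for equal indices, and regularly varying tails of equal index only under further conditions. The catalogue also leaves open what happens outside its classes, and whether regular variation of $R$ is needed to create asymptotic dependence.

We address these questions without computing the tail of the product. The main results are Proposition~\ref{prop:value}, which identifies the only possible value of $\chi_X$ for every $R$; Proposition~\ref{prop:mercer}, which decides when regular variation is necessary; and Proposition~\ref{prop:eta}, which determines $\eta_X$ for all tails. Corollary~\ref{cor:eta} turns the last of these into a closed form that contains the open cases.

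Section~\ref{sec:chi} concerns $\chi_X$ and Section~\ref{sec:eta} concerns $\eta_X$; each ends with results for unequal margins. Section~\ref{sec:lit} relates the results to earlier work and to known families, and Section~\ref{sec:disc} discusses their limits. All proofs are in Section~\ref{sec:proofs}.

\subsection{Terminology and notation}

For a random variable $Q\geq0$ with upper endpoint $q^\star$, put $\bar F_Q(x)=\P(Q>x)$, $\Lambda_Q=-\log\bar F_Q$ and $U_Q(t)=F_Q^{-1}(1-e^{-t})$. Then $U_Q(t)>x$ if and only if $t>\Lambda_Q(x)$. We write $W_\wedge=\min(W_1,W_2)$ and $X_\wedge=RW_\wedge$. We assume $\P(W_j>0)>0$, and set $0^z=0$ for all $z$, including $z=0$.

Unless stated otherwise, $W_1$ and $W_2$ have the distribution of a variable $W$, and $X=RW$. In that case we define $\chi_X$ and $\eta_X$, as in the proofs of EOW, to be the limits of
\[
\chi_X(x)=\bar F_{X_\wedge}(x)/\bar F_X(x),\qquad \eta_X(x)=\Lambda_X(x)/\Lambda_{X_\wedge}(x),\qquad x\uparrow x^\star=r^\star w^\star .
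\]
This agrees with \eqref{eq:coef} for continuous margins. The coefficients $\chi_W$ and $\eta_W$ are defined in the same way, the latter only if $\P(W=w^\star)=0$.

\begin{definition}[Moment index, regular and rapid variation]
The \emph{moment index} of $Q$ is $\sup\{a\geq0:\E(Q^a)<\infty\}\in[0,\infty]$. The variable $Q$ is \emph{regularly varying} with index $\alpha\in[0,\infty)$ if $q^\star=\infty$ and $\bar F_Q(\lambda x)/\bar F_Q(x)\to\lambda^{-\alpha}$ for all $\lambda>1$. It is \emph{rapidly varying} if this ratio tends to zero for all $\lambda>1$, or if $q^\star<\infty$.
\end{definition}

The index of a regularly varying variable is its moment index. Every distribution in the Gumbel or negative Weibull max-domain of attraction is rapidly varying.

\begin{definition}[Weibull-type tails]\label{def:weib}
The variable $Q$ is \emph{Weibull-tailed} if $\bar F_Q(x)\sim r(x)\exp(-\kappa x^\beta)$, with $\kappa,\beta>0$ and a regularly varying function $r$. It is \emph{log-Weibull-tailed} if the tail of $\log Q$ has this form. It is \emph{negative Weibull} with index $\delta>0$ if $q^\star<\infty$ and $\bar F_Q(q^\star-\cdot)$ is regularly varying at zero with index $\delta$.
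\end{definition}

\section{The tail dependence coefficient}
\label{sec:chi}

Throughout this section $\alpha$ is the moment index of $R$. If $\alpha<\infty$ and $\E(W^\alpha)<\infty$, we put
\[
\chi^{(\alpha)}=\frac{\E(W_\wedge^\alpha)}{\E(W^\alpha)},\qquad \theta(x)=\frac{\E(W^\alpha)\bar F_R(x)}{\bar F_X(x)} .
\]
The function $\theta(\cdot)$ depends only on the univariate distributions $F_R$ and $F_W$.

\subsection{Arbitrary radial variable}

\begin{prop}[Value of $\chi_X$]\label{prop:value}
Let $R$ be arbitrary, and define $\chi^\circ$ as follows, assuming in cases 2 and 3 that $\chi_W$ exists.
\begin{enumerate}
\item If $\alpha<\infty$ and $\E(W^{\alpha+\eps})<\infty$ for some $\eps>0$, let $\chi^\circ=\chi^{(\alpha)}$.
\item If $\alpha=\infty$ or $\E(W^\alpha)=\infty$, let $\chi^\circ=\chi_W$.
\item In the remaining, critical, case let $\chi^\circ=\theta\chi^{(\alpha)}+(1-\theta)\chi_W$. Here $\theta\in[0,1]$ is a constant that depends only on $F_R$ and $F_W$ and lies between the lower and upper limits of $\theta(x)$.
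\end{enumerate}
Then $\liminf\chi_X(x)\leq\chi^\circ\leq\limsup\chi_X(x)$. In particular, $\chi_X=\chi^\circ$ whenever $\chi_X$ exists.
\end{prop}

EOW obtain the value $\chi^{(\alpha)}$ for regularly varying $R$. By case 1, irregular tails produce no other values. If $W$ has moments of all orders and $\chi_W$ exists, the values of $\chi_X$ attainable by some $R$ are therefore exactly $\chi_W$ and the numbers $\chi^{(a)}$, $a\geq0$.

\subsection{Regularly and rapidly varying radial variables}

We turn to the existence of the limit.

\begin{prop}[Existence of $\chi_X$]\label{prop:exist}
In parts 1 and 2, let $(W_1,W_2)$ be any vector with common margins for which $\chi_W$ exists.
\begin{enumerate}
\item If $R$ is rapidly varying, or if $w^\star=\infty$ and $\bar F_R=o(\bar F_W)$, then $\chi_X=\chi_W$.
\item Let $R$ be regularly varying with index $\alpha\geq0$. If $\E(W^\alpha)=\infty$, then $\chi_X=\chi_W$. Otherwise
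\begin{equation}\label{eq:mix}
\chi_X(x)=\theta(x)\chi^{(\alpha)}+\{1-\theta(x)\}\chi_W+o(1),
\end{equation}
so that $\chi_X$ exists if and only if $\chi^{(\alpha)}=\chi_W$ or $\theta(x)$ converges.
\item If $R$ is neither regularly nor rapidly varying, there is a bounded vector $(W_1,W_2)$ with common margins and $\chi_W=0$ for which $\chi_X$ does not exist.
\end{enumerate}
\end{prop}

Part 1 replaces the separate calculations of $\chi_X$ in Propositions 2, 3, 5, 7, 8 and 9 of EOW. It needs no smoothness of the support of $(W_1,W_2)$ and no tail class for $W$ or $W_\wedge$. Part 2 covers all regularly varying $R$ and $W$ with the same index. If $\E(W^{\alpha+\eps})<\infty$, then $\theta(x)\to1$ by the lemma of \citet{Breiman65}. Under the convolution equivalence assumptions of Propositions 4(1) and 6(1) of EOW, where $\bar F_W/\bar F_R\to c$, the limit of $\theta(x)$ is $\E(W^\alpha)/\{\E(W^\alpha)+c\E(R^\alpha)\}$ and \eqref{eq:mix} gives their formulas.

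\begin{example}[Independence model]\label{ex:ind}
Let $W_1,W_2$ be independent with a common continuous distribution, so that $\chi_W=0$. Every rapidly varying $R$ gives $\chi_X=0$. This includes Weibull-tailed $R$ and log-Weibull-tailed $R$ with $\beta_R>1$, whatever the tail of $W$. A regularly varying $R$ gives $\chi_X=0$ if and only if $\bar F_R=o(\bar F_X)$.
\end{example}

\subsection{Necessity of regular variation}

In Proposition~\ref{prop:exist}(3) the angular variables are chosen to suit $R$. In a given model they are fixed, and one would like to know whether existence of $\chi_X$ still implies regular variation. The answer depends on the zeros of
\[
M(z)=\E(W_\wedge^z)-\chi^{(\alpha)}\E(W^z).
\]

\begin{prop}[Converse for fixed angular variables]\label{prop:mercer}
Fix $(W_1,W_2)$ and $\alpha\in[0,\infty)$, with $\E(W^{\alpha+\eps})<\infty$ for some $\eps>0$.
\begin{enumerate}
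\item If $\alpha>0$, the following are equivalent.
\begin{enumerate}
\item Every $R$ with moment index $\alpha$ for which $\chi_X$ exists is regularly varying.
\item The point $\alpha$ is the only zero of $M$ on the line $\operatorname{Re}z=\alpha$, and its multiplicity is at most two.
\end{enumerate}
\item If $\alpha=0$, then (a) holds provided that $\bar F_{W_\wedge}\leq\chi^{(0)}\bar F_W$ on $(0,\infty)$, with strict inequality somewhere.
\end{enumerate}
\end{prop}

The condition in part 2 is automatic if $\P(W>0)=1$ and $\P(W_1\neq W_2)>0$. Section~\ref{sec:lit} shows that (b) holds in some standard families and fails in others.

\subsection{Unequal margins}

The next result decides when an asymptotically independent vector stays so after scaling. It allows any $R$ and different margins.

\begin{prop}[Criterion for asymptotic independence]\label{prop:AI}
Let $F_{W_1},F_{W_2}$ be continuous on $(0,\infty)$, let $\chi_W=0$, and suppose that $\P(W_1>K_1,W_2>K_2)>0$ whenever $K_j<w_j^\star$, $j=1,2$. Put $x_j=F_{X_j}^{-1}(q)$. Then $\chi_X=0$ if and only if
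\begin{equation}\label{eq:AI}
\bar F_R\{\max(x_1/K_1,x_2/K_2)\}=o(1-q),\quad q\to1,\qquad\text{for all }K_j\in(0,w_j^\star).
\end{equation}
Rapid variation of $R$ is sufficient for \eqref{eq:AI}. It is also necessary if $W_1$ and $W_2$ are bounded.
\end{prop}

\section{The residual tail dependence coefficient}
\label{sec:eta}

\subsection{Arbitrary tails}

For $p\geq1$, define
\[
I_p(x)=\inf_{r>0}\{\Lambda_R(r)+p\Lambda_W(x/r)\},\qquad I_\wedge(x)=\inf_{r>0}\{\Lambda_R(r)+\Lambda_{W_\wedge}(x/r)\}.
\]

\begin{prop}[Variational formula]\label{prop:eta}
If $\P(X=x^\star)=0$, then $\eta_X(x)=I_1(x)/I_\wedge(x)+o(1)$. If $\eta_W\in(0,1]$ exists, then
\begin{equation}\label{eq:var}
\eta_X(x)=I_1(x)/I_{1/\eta_W}(x)+o(1),
\end{equation}
and $\eta_W\leq\liminf\eta_X(x)\leq\limsup\eta_X(x)\leq1$.
\end{prop}

Thus both the existence and the value of $\eta_X$ depend on the copula of $(W_1,W_2)$ only through $\eta_W>0$. With common margins, random scaling never decreases this coefficient.

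\subsection{Closed forms}
\label{sec:closed}

For the rest of this section, the distribution functions of $R$ and of the angular variables are continuous on $(0,\infty)$. We classify tails by the growth of $S_Q=\log U_Q$. Let $h_\gamma(u)=(u^\gamma-1)/\gamma$, with $h_0=\log$.

\begin{definition}[Log-quantile index]
The variable $Q$ has \emph{log-quantile index} $\gamma\in\mathbb R$ if, for a measurable function $a_Q>0$,
\[
\{S_Q(tu)-S_Q(t)\}/a_Q(t)\to h_\gamma(u),\qquad t\to\infty,\quad u>0.
\]
It has index $\gamma=-\infty$ if $\log q^\star-S_Q(t)=\exp\{-t/\delta_Q+o(t)\}$, and index $\gamma=\infty$ if $S_Q(t)=\exp\{t/\delta_Q+o(t)\}$, for some $\delta_Q>0$. The pair $(R,W)$ is \emph{comparable} if both indices exist and, when they are equal and finite, $a_R(t)/a_W(t)\to c\in[0,\infty]$.
\end{definition}

For finite $\gamma$ this is the log-generalized Weibull tail limit of \citet{deValk16}. If $\Lambda_Q(x)\sim\kappa x^\beta$, then $\gamma=0$ and $a_Q=1/\beta$. If $\Lambda_Q(x)\sim\kappa(\log x)^\beta$, then $\gamma=1/\beta$ and $a_Q(t)=\gamma(t/\kappa)^\gamma$; the case $\beta=1$ includes regular variation with index $\kappa>0$. Negative Weibull tails have $\gamma=-\infty$, and log-Pareto tails have $\gamma=\infty$.

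Table~\ref{tab:link} assigns a \emph{link function} $\varphi$ to each comparable pair. Its constants are
\[
\sigma=\frac{c^{1/(1-\gamma)}}{1+c^{1/(1-\gamma)}},\quad b=c^{1/\gamma}\quad(\gamma\text{ finite}),\qquad
\sigma=\frac{\delta_R}{\delta_R+\delta_W}\quad(\gamma=-\infty),\qquad b=\frac{\delta_W}{\delta_R}\quad(\gamma=\infty).
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|}\hline
Case & Condition & $\varphi(s,u)$ & $\eta_X$\\\hline
A & $\gamma_R>\gamma_W$, or $c=\infty$ & $s$ & $1$\\
B & $\gamma_R<\gamma_W$, or $c=0$ & $u$ & $\eta_W$\\
C & otherwise, $-\infty\leq\gamma<1$ & $\{\sigma(s/\sigma)^\gamma+(1-\sigma)(u/(1-\sigma))^\gamma\}^{1/\gamma}$ & $\{\sigma+(1-\sigma)\eta_W^\rho\}^{1/\rho}$\\
D & otherwise, $1\leq\gamma\leq\infty$ & $\{(bs)^\gamma+u^\gamma\}^{1/\gamma}/\max(b,1)$ & $\min\{1,\max(b,\eta_W)\}$\\\hline
\end{tabular}
\caption{Link functions and coefficients. In cases C and D, $\gamma=\gamma_R=\gamma_W$; in case C, $\rho=\gamma/(1-\gamma)$. The cases $\gamma=0,\pm\infty$, and $su=0$, are read as limits.}
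\label{tab:link}
\end{table}

\begin{cor}\label{cor:eta}
If $(R,W)$ is comparable and $\eta_W\in(0,1]$, then $\eta_X=\max_{s\in[0,1]}\varphi\{s,\eta_W(1-s)\}$, with the values given in Table~\ref{tab:link}.
\end{cor}

In case C, $\eta_X$ is a weighted power mean of $1$ and $\eta_W$. The formulas of EOW for negative Weibull, Weibull and log-Weibull tails are its harmonic ($\rho=-1$), geometric ($\rho=0$) and positive-order instances. Table~\ref{tab:classes} lists all combinations of these classes. It also shows that the bounds in Proposition~\ref{prop:eta} are sharp.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|c|}\hline
Radius $R$ / Angle $W$ & log-Weibull & Weibull & Neg.\ Weibull\\\hline
log-Weibull & $1$ if $\beta_R<\beta_W$; \ $\eta_W$ if $\beta_R>\beta_W$ & $1$ & $1$\\
 & $\min\{1,\max(\kappa_W/\kappa_R,\eta_W)\}$ if $\beta_R=\beta_W\leq1$ & & \\
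 & $\{(\kappa_W^\rho+\kappa_R^\rho\eta_W^\rho)/(\kappa_W^\rho+\kappa_R^\rho)\}^{1/\rho}$ if $\beta_R=\beta_W>1$ & & \\\hline
Weibull & $\eta_W$ & $\eta_W^{\beta_R/(\beta_R+\beta_W)}$ & $1$\\\hline
Neg.\ Weibull & $\eta_W$ & $\eta_W$ & $\frac{\delta_R+\delta_W}{\delta_R+\delta_W/\eta_W}$\\\hline
\end{tabular}
\caption{Values of $\eta_X$ for any copula with $\eta_W\in(0,1]$; here $\rho=1/(\beta_R-1)$. For Weibull and log-Weibull tails, only the first-order behavior of $\Lambda_R$ and $\Lambda_W$ is used.}
\label{tab:classes}
\end{table}

The stronger property \eqref{eq:LT} needs local regularity. Call $Q$ \emph{smooth} if its log-quantile index is finite and $S_Q(t+z)-S_Q(t)\sim z\,a_Q(t)/t$ for every $z>0$. Weibull- and log-Weibull-tailed variables are smooth, by the uniform convergence theorem applied to the function $r$ of Definition~\ref{def:weib}.

\begin{prop}[Ledford--Tawn form]\label{prop:LT}
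In the setting of Corollary~\ref{cor:eta}, $(X_1,X_2)$ satisfies \eqref{eq:LT} if either
\begin{enumerate}
\item case A or C holds and $R$ is smooth; or
\item case B holds, $W$ is smooth, and $(W_1,W_2)$ satisfies \eqref{eq:LT}.
\end{enumerate}
\end{prop}

\begin{example}[Independence model]
We continue Example~\ref{ex:ind}, where $\eta_W=1/2$. If $R$ is log-Weibull-tailed with $\beta_R>1$ and $W$ is Weibull-tailed, then $(\chi_X,\eta_X)=(0,1)$. With the two tails interchanged, $(\chi_X,\eta_X)=(0,1/2)$. In both cases \eqref{eq:LT} holds. These are the two entries marked as unknown in Table 3 of EOW.
\end{example}

\subsection{Unequal margins and higher dimensions}

Let $X_j=RW_j$, $j=1,\dots,d$, and write $W_j=U_{W_j}(E_j)$ with standard exponential variables $E_j$. Following \citet{WT13}, we describe the joint tail in all directions by
\[
\lambda_W(u)=\lim_{t\to\infty}-t^{-1}\log\P(E_j>tu_j,\ j=1,\dots,d).
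\]
The function $\lambda_X$ is defined in the same way, and $\eta_X=1/\lambda_X(1,\dots,1)$.

\begin{prop}[Joint decay in all directions]\label{prop:lambda}
Suppose that each pair $(R,W_j)$ is comparable, with link $\varphi_j$, and that $\lambda_W$ exists and is finite and continuous on $[0,\infty)^d$. Then, for $a\in(0,\infty)^d$,
\[
\lambda_X(a)=\min\{s+\lambda_W(u):\ s\geq0,\ u\in[0,\infty)^d,\ \varphi_j(s,u_j)\geq a_j,\ j=1,\dots,d\}.
\]
\end{prop}

\begin{example}[Loss of asymptotic dependence]\label{ex:loss}
Let $R,W_1,W_2$ be Weibull-tailed with indices $\beta_R,\beta_1,\beta_2$, and let $W_1,W_2$ be comonotone, so that $\lambda_W(u)=\max(u_1,u_2)$. With $\sigma_j=\beta_j/(\beta_R+\beta_j)$,
\[
1/\eta_X=\min_{s>0}\max_{j=1,2}\{s+(1-\sigma_j)(\sigma_j/s)^{\beta_j/\beta_R}\}.
\]
The $j$th expression is at least $1$, with equality only at $s=\sigma_j$. Hence $\beta_1\neq\beta_2$ gives $\eta_X<1$, although $\chi_W=1$. The assumption of common margins therefore cannot be dropped from Proposition~\ref{prop:exist}(1) or from the inequality $\eta_X\geq\eta_W$.
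\end{example}

\section{Literature review and examples}
\label{sec:lit}

\paragraph{Elliptical copulas} Here $W_1=(\cos\Theta)_+$ and $W_2=\{\cos(\Theta-\phi)\}_+$, where $\Theta$ is uniform on the circle, $\phi\in(0,\pi)$, and $\cos\phi$ is the correlation parameter. For real $z>0$ and $k=\tan(\phi/2)$,
\[
\frac{\E(W_\wedge^z)}{\E(W^z)}=\frac{\int_{\phi/2}^{\pi/2}\cos^zt\,\d t}{\int_0^{\pi/2}\cos^zt\,\d t}=\P(N^2>k^2Y)=\frac2\pi\int_0^{\pi/2}\Big(1+\frac{k^2}{\sin^2t}\Big)^{-(z+1)/2}\d t,
\]
where $N$ is standard normal and $Y$ is independent and chi-squared with $z+1$ degrees of freedom. The last step uses the formula $\P(|N|>y)=(2/\pi)\int_0^{\pi/2}\exp\{-y^2/(2\sin^2t)\}\d t$ of \citet{Craig91}. As a ratio of gamma functions, $\E(W^z)$ has no zeros in $\operatorname{Re}z>0$, so the outer identity extends to this half-plane. Its right side is $\E(B^{z+1})$ for a variable $B\in(0,1)$ with a density. It has a negative derivative at $\alpha$ and strictly smaller modulus at $\alpha+i\tau$, $\tau\neq0$, so condition (b) of Proposition~\ref{prop:mercer} holds for all $\alpha>0$. Part 2 of that proposition also applies, since $\bar F_{W_\wedge}(w)/\bar F_W(w)=\{1-\phi/(2\arccos w)\}_+$ is decreasing, and $\chi_W=0$. Thus $(X_1,X_2)$ is asymptotically dependent if and only if $R$ is regularly varying with some index $\alpha\geq0$. This recovers the characterization of \citet{HL02}; see also \citet{Schmidt02}, who derives O-regular variation from tail dependence.

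\paragraph{Archimedean copulas} If $W_1$ is uniform on $(0,1)$ and $W_2=1-W_1$, then $(X_1,X_2)$ has an Archimedean survival copula. Now $\E(W_\wedge^z)/\E(W^z)=2^{-z}$, so $M$ vanishes at $\alpha+2\pi i/\log2$. For every $\alpha\in(0,\infty)$ there is therefore an $R$ that is not regularly varying and gives $\chi_X=2^{-\alpha}$. For \emph{independent} uniform $W_1,W_2$ the ratio is $2/(z+2)$, and regular variation is again necessary.

\paragraph{Scale and location mixtures} Case C with $\gamma=0$ contains the residual tail dependence coefficient of the Gaussian scale mixtures of \citet{HOT17}. Case D with $\gamma=1$ contains that of the model of \citet{HW19}. \citet{NW22} and \citet{LW25} derive the limit set of the latter model by minimizing over the common exponential factor. Proposition~\ref{prop:lambda} is a counterpart of their formula for general tails. Its proof adapts the contraction principle of large deviations, which \citet{deValk16} also uses in multivariate extremes.

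\paragraph{Products and converse theorems} The condition $\bar F_R(x/K)=o\{\bar F_X(x)\}$, which underlies Propositions~\ref{prop:exist}(1) and~\ref{prop:AI}, appears in the work of \citet{CS94} on products. Proposition~\ref{prop:value} is close in spirit to \citet{FK07}, who identify the only possible limit of $\bar{F\star F}/\bar F$ through the critical exponential moment. Proposition~\ref{prop:mercer} is a Mercerian theorem. Conditions on the zeros and the first two derivatives of a Mellin transform are known there as sufficient conditions, for kernels with densities and under further hypotheses \citep{Jordan74,BGT87,BI99,BI00}. Our kernel is a signed measure, and the condition is also necessary. Steps 1 and 2 of our proof adapt the P\'olya peaks of \citet{DS72}. The periodic counterexample is of the type used by \citet{JMRS09}, who start from a product that is already known to be regularly varying.

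\section{Discussion}
\label{sec:disc}

With common margins, the two coefficients respond to different features of $R$. The value of $\chi_X$ can differ from $\chi_W$ only if $R$ has a finite moment index $\alpha$ and $\E(W^\alpha)<\infty$. The value of $\eta_X$ depends on how a large product is shared between its two factors. The proofs of Propositions~\ref{prop:value}, \ref{prop:exist}(1,2), \ref{prop:mercer} and~\ref{prop:eta} use only that $W_\wedge$ is stochastically smaller than $W$, so they also apply to the minimum of $d$ components.

Some questions remain. In the critical case, $\theta$ is reduced to a univariate quantity, but we have no general closed form for it. Proposition~\ref{prop:mercer} does not cover that case or $\alpha=\infty$, and it gives only a sufficient condition for $\alpha=0$. For unequal margins we have not found the value of $\chi_X$ in general, and Example~\ref{ex:loss} shows that it need not equal $\chi_W$ even for light-tailed $R$. Finally, outside Proposition~\ref{prop:LT}, our statements on $\eta_X$ concern the limit in \eqref{eq:coef} and not the stronger property \eqref{eq:LT}.

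\section{Proofs}
\label{sec:proofs}

We use the uniform convergence theorem for regularly varying functions \citep[Theorem 1.5.2]{BGT87}. We also use that $a_Q$ is regularly varying with index $\gamma$ when $\gamma$ is finite \citep[Theorem B.2.1]{dHF06}. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Proofs for Section~\ref{sec:chi}}

Put $f(s)=\bar F_R(e^s)$. For $Z\geq0$ independent of $R$, put $k_Z(s)=\P(RZ>e^s)=\E f(s-\log Z)$, with $f(\infty)=0$. The first lemma isolates the part of the joint tail that comes from moderate values of $W$.

\begin{lemma}\label{lem:loc}
Suppose that $\chi_W$ exists, and let
\[
\Delta_K(x)=\P\{R\min(W_\wedge,K)>x\}-\chi_W\P\{R\min(W,K)>x\}.
\]
Then $|\Delta_K(x)|\leq\bar F_R(x/K)$. For each $\eps>0$, all $K<w^\star$ close enough to $w^\star$ satisfy
\begin{equation}\label{eq:loc}
|\bar F_{X_\wedge}(x)-\chi_W\bar F_X(x)-\Delta_K(x)|\leq\eps\bar F_X(x),\qquad x>0.
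\end{equation}
\end{lemma}

\begin{proof}
Let $D=\bar F_{W_\wedge}-\chi_W\bar F_W$. Conditioning on $R$ gives $\bar F_{X_\wedge}(x)-\chi_W\bar F_X(x)=\E D(x/R)$ and $\Delta_K(x)=\E\{D(x/R);x/R<K\}$. Now $|D|\leq1$ everywhere, and $|D|\leq\eps\bar F_W$ on $[K,\infty)$ if $K$ is close to $w^\star$.
\end{proof}

The second lemma is an averaged form of Breiman's lemma that needs no regular variation.

\begin{lemma}\label{lem:avg}
Let $\alpha<\infty$. There are functions $\omega_n>0$, depending only on $F_R$, such that $\av{g}=\int_{\mathbb R}\omega_n(s)g(s)\d s$ has the following properties as $n\to\infty$.
\begin{enumerate}
\item We have $\av{f}<\infty$, and $\av{k_Z}<\infty$ if $\E(Z^\alpha)<\infty$.
\item For every $L$, $\int_{-\infty}^L\omega_n(s)\d s=o(\av f)$.
\item We have $\liminf\av{k_Z}/\av f\geq\E(Z^\alpha)$. If $\E(Z^{\alpha+\eps})<\infty$ for some $\eps>0$, the ratio converges to $\E(Z^\alpha)$.
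\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E(R^{\alpha+1/n})=\infty$, we can choose $T_n$ with $\int_0^{T_n}e^{(\alpha+1/n)s}f(s)\d s\geq n^2$. Let
\[
\omega_n(s)=\exp(\alpha s-|s-T_n|/n).
\]
If $\alpha=0$, then $\omega_n$ is integrable. If $\alpha>0$ and $\E(Z^\alpha)<\infty$, then $RZ$ has all moments of order less than $\alpha$. This gives part 1. Part 2 follows from $\av f\geq n^2e^{-T_n/n}$ and $\int_{-\infty}^L\omega_n\leq ne^{-T_n/n}e^{(\alpha+1)|L|}$.

The ratio $\omega_n(s+v)/\omega_n(s)$ lies between $e^{\alpha v-|v|/n}$ and $e^{\alpha v+|v|/n}$, and hence so does $\av{f(\cdot-v)}/\av f$. For $v\leq0$ the latter ratio is also at most $1$, because $f$ is nonincreasing. Put $v=\log Z$ on $\{Z>0\}$ and take expectations. Fatou's lemma and dominated convergence give part 3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
In cases 1 and 3, Lemma~\ref{lem:avg} gives $\av{k_W}<\infty$ and $\liminf\av{k_W}/\av f\geq\E(W^\alpha)>0$. By part 2 of that lemma, for any measurable $g$ with values in $[0,1]$,
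\begin{equation}\label{eq:between}
\text{all limit points of }\av g/\av{k_W}\text{ lie between }\liminf_{s\to\infty}g(s)/k_W(s)\text{ and }\limsup_{s\to\infty}g(s)/k_W(s).
\end{equation}

\noindent 1. Lemma~\ref{lem:avg}(3) gives $\av{k_{W_\wedge}}/\av{k_W}\to\chi^{(\alpha)}$. Apply \eqref{eq:between} with $g=k_{W_\wedge}$.

\noindent 2. Suppose that $\chi_W$ is not a limit point of $\chi_X(x)$. By Lemma~\ref{lem:loc}, there is $K\in(0,w^\star)$ with $\bar F_X(x)\leq C\bar F_R(x/K)$ for all $x$ near $x^\star$. This forces $r^\star=\infty$, as otherwise the right side vanishes near $x^\star$. For $K<K'<w^\star$ we get
\[
\bar F_W(K')\bar F_R(x/K')\leq\bar F_X(x)\leq C\bar F_R(x/K),
\]
so $\bar F_R(y)\leq C\bar F_R(yK'/K)$ for large $y$. Iterating shows that $\bar F_R$ has a polynomial lower bound, so $\alpha<\infty$. It also shows that $\bar F_R(x/K)=O\{\bar F_R(x)\}$, so $k_W=O(f)$. Parts 2 and 3 of Lemma~\ref{lem:avg} now give $\E(W^\alpha)<\infty$, a contradiction.

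\noindent 3. Choose a subsequence, depending only on $F_R$ and $F_W$, along which $\E(W^\alpha)\av f/\av{k_W}$ converges to some $\theta\in[0,1]$. By \eqref{eq:between} with $g=f$, this $\theta$ lies between the lower and upper limits of $\theta(x)$. Put $x=e^s$ in \eqref{eq:loc}, integrate against $\omega_n$, and divide by $\av{k_W}$. Apply Lemma~\ref{lem:avg}(3) to the two bounded variables in $\Delta_K$. Along the subsequence, every limit point of $\av{k_{W_\wedge}}/\av{k_W}$ is then within $\eps$ of
\[
\chi_W+\frac{\theta}{\E(W^\alpha)}\big[\E\{\min(W_\wedge,K)^\alpha\}-\chi_W\E\{\min(W,K)^\alpha\}\big].
\]
Letting $K\uparrow w^\star$ and then $\eps\downarrow0$ shows that the ratio converges to $\chi^\circ$. Apply \eqref{eq:between} once more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
1. By Lemma~\ref{lem:loc}, it suffices to show that
\begin{equation}\label{eq:negl}
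\bar F_R(x/K)=o\{\bar F_X(x)\},\qquad x\uparrow x^\star,\quad K\in(0,w^\star).
\end{equation}
If $r^\star<\infty$, the left side vanishes near $x^\star$, so let $r^\star=\infty$. For rapidly varying $R$, use $\bar F_X(x)\geq\bar F_W(K')\bar F_R(x/K')$ with $K<K'<w^\star$. If $\bar F_R=o(\bar F_W)$, use $\bar F_X(x)\geq\bar F_R(K)\bar F_W(x/K)$.

\noindent 2. Fatou's lemma gives $\liminf\bar F_X/\bar F_R\geq\E(W^\alpha)$. If this moment is infinite, \eqref{eq:negl} follows. Otherwise $\theta(x)$ is bounded for large $x$, and bounded convergence gives
\[
\Delta_K(x)/\bar F_R(x)\to\E\{\min(W_\wedge,K)^\alpha\}-\chi_W\E\{\min(W,K)^\alpha\}.
\]
Divide \eqref{eq:loc} by $\bar F_X(x)$, and let $x\to\infty$, $K\uparrow w^\star$ and $\eps\downarrow0$ in turn.

\noindent 3. For $\lambda>1$, let $(W_1,W_2)$ equal $(1,1/\lambda)$ or $(1/\lambda,1)$ with probability $1/2$ each. Then $\chi_W=0$ and $\chi_X(x)=2\bar F_R(\lambda x)/\{\bar F_R(x)+\bar F_R(\lambda x)\}$. If $\chi_X$ exists for every $\lambda$, then so does $\lim\bar F_R(\lambda x)/\bar F_R(x)$. This limit is multiplicative and nonincreasing in $\lambda>1$, so it is a power of $\lambda$ or identically zero.
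\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mercer}]
Let $\mu$ be the law of $\log W_\wedge$ minus $\chi^{(\alpha)}$ times the law of $\log W$, both restricted to $\mathbb R$. Put $\mu_\lambda(\d v)=e^{\lambda v}\mu(\d v)$. The function $M(z)=\int e^{zv}\mu(\d v)$ is analytic in $0<\operatorname{Re}z<\alpha+\eps$. For $\lambda\in(0,\alpha+\eps)$, the measure $|\mu_\lambda|$ integrates $e^{\delta|v|}$ for small $\delta>0$. By Proposition~\ref{prop:value}, $\chi_X$ exists if and only if
\begin{equation}\label{eq:conv}
(f*\mu)(s)=\int f(s-v)\mu(\d v)=o\{k_W(s)\},\qquad s\to\infty.
\end{equation}

\smallskip\noindent\emph{(b) implies (a).} Assume \eqref{eq:conv}. Call a sequence $s_n\to\infty$ \emph{admissible} if, for some $\lambda\in(0,\alpha+\eps)$, we have $f(s_n-v)\leq Ce^{\lambda v}f(s_n)$ for all $v\geq0$ and all $n$. The nonincreasing functions $f_n(t)=f(s_n+t)/f(s_n)$ are then bounded by $C\max(1,e^{-\lambda t})$. By Helly's theorem, a subsequence converges everywhere to a nonincreasing $g\geq0$ with $g(0)=1$, which we call a \emph{limit function}. For fixed $t$, the sequence $k_W(s_n+t)/f(s_n)$ is bounded. Hence \eqref{eq:conv} and dominated convergence give $g*\mu=0$. We claim that
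\begin{equation}\label{eq:peak}
\text{if }\lambda\in(0,\alpha+\eps)\text{ and a limit function satisfies }g(t)\leq Ce^{-\lambda t}\text{ on }\mathbb R,\text{ then }M(\lambda)=0.
\end{equation}
Indeed, $h(t)=e^{\lambda t}g(t)$ is bounded and $h*\mu_\lambda=0$. So $N_\delta(v)=\int h(t-v)e^{-\delta|t|}\d t$ satisfies $\int N_\delta\,\d\mu_\lambda=0$. We have $N_\delta(0)>0$ and $e^{-\delta|v|}\leq N_\delta(v)/N_\delta(0)\leq e^{\delta|v|}$. Divide by $N_\delta(0)$ and let $\delta\downarrow0$ to obtain \eqref{eq:peak}.

In the next two steps put $p(s)=\lambda s+\log f(s)$, and note that $p(s+t)\leq p(s)+\lambda t$ for $t\geq0$. The zeros of $M$ are isolated, so it suffices to treat $\lambda$ close to $\alpha$ with $M(\lambda)\neq0$.

\smallskip\noindent\emph{Step 1: for each $\lambda>\alpha$, $f(s-v)\leq C_\lambda e^{\lambda v}f(s)$ for all $s\in\mathbb R$ and $v\geq0$.}
Otherwise there are $a_n<b_n$ with $D_n=p(a_n)-p(b_n)\to\infty$. As $D_n\leq-\log f(b_n)$, we have $b_n\to\infty$. Choose $s_n\leq b_n$ with $p(s_n)\geq\sup_{s\leq b_n}p(s)-1$. Since $\lambda>\alpha$, the function $p$ is unbounded above, and so $s_n\to\infty$. For $b_n\leq s\leq b_n+D_n/\lambda$ we have $p(s)\leq p(b_n)+D_n=p(a_n)$. Hence $p(s)\leq p(s_n)+1$ for all $s\leq b_n+D_n/\lambda$. The sequence $s_n$ is therefore admissible, and a limit function satisfies $g(t)\leq e^{1-\lambda t}$ on $\mathbb R$. This contradicts \eqref{eq:peak}. It follows that every sequence $s_n\to\infty$ is admissible.

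\smallskip\noindent\emph{Step 2: for each $\lambda\in(0,\alpha)$, $f(s+v)\leq C_\lambda e^{-\lambda v}f(s)$ for all $s,v\geq0$.}
Otherwise there are $0\leq a_n<b_n$ with $D_n=p(b_n)-p(a_n)\to\infty$. By Markov's inequality, $p$ is bounded above. Hence $p(a_n)\to-\infty$ and $a_n\to\infty$. Choose $s_n\geq a_n$ with $p(s_n)\geq\sup_{s\geq a_n}p(s)-1$. Then $\lambda(s_n-a_n)\geq D_n-1\to\infty$. A limit function again satisfies $g(t)\leq e^{1-\lambda t}$ on $\mathbb R$, contradicting \eqref{eq:peak}.

\smallskip\noindent\emph{Step 3: every limit function equals $e^{-\alpha t}$.}
Put $h(t)=e^{\alpha t}g(t)$, so that $h*\mu_\alpha=0$. By Steps 1 and 2, $0\leq h(t)\leq C_\delta e^{\delta|t|}$ for every $\delta>0$. Fix $\delta$ with $\int e^{\delta|v|}|\mu_\alpha|(\d v)<\infty$. Let $h_+=h1_{[0,\infty)}$, $h_-=h-h_+$, and
\[
\psi=h_+*\mu_\alpha=-h_-*\mu_\alpha .
\]
The first expression gives $|\psi(t)|\leq Ce^{-\delta|t|}$ for $t<0$, and the second gives the same bound for $t\geq0$. For $0<u<\delta/2$, Fubini's theorem yields
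\[
\int e^{-ut}\psi(t)\d t=M(\alpha-u)\int_0^\infty e^{-ut}h(t)\d t,\qquad
\int e^{ut}\psi(t)\d t=-M(\alpha+u)\int_{-\infty}^0e^{ut}h(t)\d t .
\]
The left sides are bounded as $u\downarrow0$, and $|M(\alpha\pm u)|\geq u^2/C$ by (b). Since $h\geq0$, taking $u=1/T$ gives
\begin{equation}\label{eq:T2}
\int_{-T}^Th(t)\d t=O(T^2),\qquad T\to\infty .
\end{equation}
Thus $h$ is a tempered distribution. The function $\tau\mapsto M(\alpha-i\tau)$ is smooth with bounded derivatives, and taking Fourier transforms in $h*\mu_\alpha=0$ gives $M(\alpha-i\tau)\hat h(\tau)=0$. By (b), $\hat h$ is supported at the origin, so $h$ is almost everywhere a polynomial. Its degree is at most one by \eqref{eq:T2} and nonnegativity, and a nonnegative affine function is constant. As $g$ is monotone and $g(0)=1$, we get $g(t)=e^{-\alpha t}$ for all $t$.

Every sequence $s_n\to\infty$ has a subsequence with this limit function, so $R$ is regularly varying.

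\smallskip\noindent\emph{(a) implies (b).} Suppose that (b) fails. For $s\geq0$, let
\[
h(s)=\begin{cases}A+\cos(\tau s),&\text{if }M(\alpha+i\tau)=0\text{ for some }\tau>0,\\ A+s\sin^2\sqrt s,&\text{otherwise}.\end{cases}
\]
In the second case $M(\alpha)=M'(\alpha)=M''(\alpha)=0$. In both cases $|h'|\leq C(1+\sqrt h)$ with $C$ independent of $A$, so for large $A$ we have $h\geq1$ and $|h'|\leq\alpha h$. Hence $f(s)=e^{-\alpha s}h(s)/h(0)$ for $s\geq0$, with $f(s)=1$ for $s<0$, defines a variable $R$ with moment index $\alpha$. It is not regularly varying, because $h(s+t)/h(s)$ does not tend to $1$ for all $t$. To see this, take $t=\pi/\tau$ in the first case; in the second, $h(s+1)/h(s)\to1+1/(4A)$ along $s=(n\pi)^2$.

The function $H(s)=h(0)e^{\alpha s}f(s)$ is $O(1+|s|)$ on $\mathbb R$ and equals $h$ on $[0,\infty)$. By the exponential moments of $|\mu_\alpha|$, the region $|v|>s/2$ contributes $o(1)$ to $(H*\mu_\alpha)(s)$. The same holds for the integral of any function bounded by a polynomial in $s$ and $|v|$. In the first case, $\mu_\alpha$ annihilates $1$ and $e^{\pm i\tau v}$. In the second case it annihilates $1$, $v$ and $v^2$, while $h'''(s)=O(s^{-1/2})$ gives
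\[
h(s-v)=h(s)-vh'(s)+v^2h''(s)/2+O(s^{-1/2}|v|^3),\qquad |v|\leq s/2 .
\]
In both cases $(H*\mu_\alpha)(s)\to0$, and so $f*\mu=o(f)$. Finally, choose $v\geq0$ with $\P(W>e^{-v})>0$. Then $k_W(s)\geq\P(W>e^{-v})f(s+v)\geq f(s)/C$, because $|(\log f)'|\leq2\alpha$. Thus \eqref{eq:conv} holds and (a) fails.

\smallskip\noindent\emph{Part 2.} Assume \eqref{eq:conv}. The function $D=\chi^{(0)}\bar F_W-\bar F_{W_\wedge}\geq0$ is right-continuous, so it is bounded away from zero on some interval $[a,b)$ with $0<a<b$. Hence $M(\lambda)=-\lambda\int_0^\infty w^{\lambda-1}D(w)\d w<0$ for $0<\lambda<\eps$. Step 1 applies, and gives $k_W=O(f)$ and $\bar F_R(x)=O\{\bar F_R(x/b)\}$. Now \eqref{eq:conv} says that $\E D(x/R)=o\{\bar F_X(x)\}$, so
\[
\bar F_R(x/b)-\bar F_R(x/a)=o\{\bar F_R(x/b)\}.
\]
Thus $\bar F_R(yb/a)/\bar F_R(y)\to1$, and $\bar F_R$ is slowly varying by monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:AI}]
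Necessity of \eqref{eq:AI} follows from
\[
\bar C_X(q)\geq\P(W_1>K_1,W_2>K_2)\,\bar F_R\{\max(x_1/K_1,x_2/K_2)\}.
\]
For sufficiency, let $G$ be a survival copula of $(W_1,W_2)$ and let $A_j=\bar F_{W_j}(x_j/R)$. Then $\bar C_X(q)=\E G(A_1,A_2)$, and $\E(A_j)=1-q$ for $q$ near $1$. Given $\eps\in(0,1)$, choose $\delta>0$ with $G(v,v)\leq\eps v$ for $v\leq\delta$. Then
\[
G(A_1,A_2)\leq\eps(A_1+A_2)+1\{\min(A_1,A_2)>\eps\delta\}.
\]
Indeed, if $\max(A_1,A_2)\leq\delta$ we use the choice of $\delta$, and otherwise we use $G(A_1,A_2)\leq\min(A_1,A_2)$. Take $K_j\in(0,w_j^\star)$ with $\bar F_{W_j}(K_j)\leq\eps\delta$. The indicator can equal $1$ only if $R>\max(x_1/K_1,x_2/K_2)$. Hence \eqref{eq:AI} gives $\limsup\bar C_X(q)/(1-q)\leq2\eps$.

If $R$ is rapidly varying, \eqref{eq:AI} follows from \eqref{eq:negl} applied to $W_1$. If it is not, there are $\lambda>1$ and $y_n\to\infty$ with $\bar F_R(\lambda y_n)\geq\bar F_R(y_n)/C$. Put $1-q_n=\bar F_R(y_n)$. For bounded $W_j$ we have $F_{X_j}^{-1}(q_n)\leq w_j^\star y_n$, so \eqref{eq:AI} fails for $K_j=w_j^\star/\lambda$.
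\end{proof}

\subsection{Proofs for Section~\ref{sec:eta}}

Throughout, $R=U_R(E_0)$ with $E_0$ standard exponential and independent of the angular variables.

\begin{proof}[Proof of Proposition~\ref{prop:eta}]
Let $Z=U_Z(E)$, with $E$ standard exponential and independent of $E_0$, and put $I=\inf_{r>0}\{\Lambda_R(r)+\Lambda_Z(x/r)\}$. Clearly $\P(RZ>x)\geq e^{-I}$. If $RZ>x$, then some $r$ satisfies $R>r$ and $Z>x/r$, and so $E_0+E>I$. This event has probability $(1+I)e^{-I}$. Therefore $\Lambda_{RZ}(x)$ and $I$ are infinite together, and otherwise
\[
I-\log(1+I)\leq\Lambda_{RZ}(x)\leq I .
\]
Since $\Lambda_{X_\wedge}\geq\Lambda_X\to\infty$, the choices $Z=W$ and $Z=W_\wedge$ give the first claim.

Now let $p=1/\eta_W<\infty$. For each $\delta\in(0,1)$ there is $C$ such that $(1-\delta)p\Lambda_W-C\leq\Lambda_{W_\wedge}\leq(1+\delta)p\Lambda_W+C$ on $(0,\infty)$. Hence $(1-\delta)I_p-C\leq I_\wedge\leq(1+\delta)I_p+C$, which gives \eqref{eq:var}. The bounds follow from $I_1\leq I_p\leq pI_1$.
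\end{proof}

\begin{lemma}\label{lem:link}
The link of a comparable pair is continuous, nondecreasing and homogeneous of degree one, with $\max_{s+u=1}\varphi(s,u)=1$. If $s,u,s',u'>0$ and $\varphi(s,u)<\varphi(s',u')$, then
\[
U_R(ts)U_W(tu)<U_R(ts')U_W(tu')\qquad\text{for all large }t.
\]
\end{lemma}

\begin{proof}
In case C, $\varphi$ is a weighted power mean of order $\gamma<1$ of $s/\sigma$ and $u/(1-\sigma)$. It is at most their weighted arithmetic mean $s+u$, with equality exactly when the two are equal. In case D, $\varphi$ is convex and its maximum is at an endpoint. The other properties in the first sentence are clear.

For the ordering, put $\Sigma_t(s,u)=S_R(ts)+S_W(tu)$. In cases C and D with finite $\gamma$,
\[
\{\Sigma_t(s,u)-\Sigma_t(1,1)\}/a_W(t)\to c\,h_\gamma(s)+h_\gamma(u),
\]
and $\varphi$ is a strictly increasing function of this limit. For $\gamma=-\infty$, we have $\log x^\star-\Sigma_t(s,u)=\exp\{-t\min(s/\delta_R,u/\delta_W)+o(t)\}$. For $\gamma=\infty$, we have $\Sigma_t(s,u)=\exp\{t\max(s/\delta_R,u/\delta_W)+o(t)\}$. In these two cases the minimum and the maximum are proportional to $\varphi$.

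In case A, let $s<s'$. The increment $S_R(ts')-S_R(ts)$ is asymptotic to a positive multiple of $a_R(t)=t^{\gamma_R+o(1)}$, or grows exponentially if $\gamma_R=\infty$. The increment $S_W(tu')-S_W(tu)$ is $O\{a_W(t)\}$, or decays exponentially if $\gamma_W=-\infty$. So the second is negligible against the first. Case B is symmetric.
\end{proof}

For a comparable pair $(R,W_j)$, put $v_j=1/\varphi_j(1,1)$ and $y_j(t)=U_R(v_jt)U_{W_j}(v_jt)$. Note that $\varphi_j(v_ja,v_ja)=a$.

\begin{lemma}\label{lem:cover}
Let $E\in(0,\infty)^m$ be a random vector independent of $E_0$. Suppose that $-t^{-1}\log\P(E_j>tu_j\ \forall j)\to\lambda(u)$ on $[0,\infty)^m$, where $\lambda$ is finite and continuous and $\lambda(u)\geq\max_ju_j$. Let $a\in(0,\infty)^m$, and let $x_j(t)$ be thresholds such that, for every $\delta\in(0,1)$,
\begin{equation}\label{eq:sand}
y_j\{(1-\delta)ta_j\}\leq x_j(t)\leq y_j\{(1+\delta)ta_j\}\qquad\text{for all large }t.
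\end{equation}
Then the event $B_t=\{RU_{W_j}(E_j)>x_j(t)\ \forall j\}$ satisfies
\[
-t^{-1}\log\P(B_t)\to J=\min\{s+\lambda(u):\ \varphi_j(s,u_j)\geq a_j\ \forall j\}.
\]
If the minimizer is unique, then $(E_0,E)/t$ converges to it in probability conditionally on $B_t$.
\end{lemma}

\begin{proof}
The minimum is attained, by continuity and the lower bound on $\lambda$. Add $\eps>0$ to each coordinate of a minimizer to obtain $(s',u')$. Monotonicity and homogeneity give $\varphi_j(s',u_j')>a_j$. By Lemma~\ref{lem:link} and \eqref{eq:sand}, $B_t$ contains $\{E_0>ts',\,E_j>tu_j'\ \forall j\}$ for large $t$. Letting $\eps\downarrow0$ gives $\limsup-t^{-1}\log\P(B_t)\leq J$.

Fix $L>J$. The probability that some coordinate of $(E_0,E)/t$ exceeds $L$ is at most $e^{-tL+o(t)}$. Partition $(0,L]^{m+1}$ into finitely many half-open cubes of side $\eps$, and consider a cube with upper corner $(s,u)$. If $\varphi_j(s,u_j)<a_j$ for some $j$, then Lemma~\ref{lem:link} and \eqref{eq:sand} show that, for large $t$, the event $B_t$ cannot occur when $(E_0,E)/t$ is in this cube. Otherwise $s+\lambda(u)\geq J$, and the cube has probability at most
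\[
\exp[-t\{s-\eps+\lambda(u_1-\eps,\dots,u_m-\eps)\}+o(t)].
\]
Uniform continuity of $\lambda$ on $[0,L]^m$ gives the matching bound as $\eps\downarrow0$.

Suppose that the minimizer is unique, and fix a neighborhood of it. By compactness, there is $\xi>0$ such that, for all small $\eps$, the cubes of the second kind that meet the complement of this neighborhood have $s+\lambda(u)\geq J+\xi$. Their total probability is $o\{\P(B_t)\}$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lambda}]
Apply Lemma~\ref{lem:cover} with $m=1$, $\lambda(u)=u$, $a=1$ and the threshold $y_j(t)$. The normalization of $\varphi_j$ gives $J=1$, so
\begin{equation}\label{eq:marg}
\Lambda_{X_j}\{y_j(t)\}\sim t .
\end{equation}
Hence the quantiles $x_j(t)=U_{X_j}(ta_j)$ satisfy \eqref{eq:sand}. Apply Lemma~\ref{lem:cover} again, with $m=d$ and $\lambda=\lambda_W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eta}]
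We have $W_\wedge=U_W(E_\wedge)$, where $E_\wedge=\min(E_1,E_2)$ and $-t^{-1}\log\P(E_\wedge>tu)\to u/\eta_W$. By \eqref{eq:marg}, Lemma~\ref{lem:cover} applies with $m=1$, $a=1$ and the threshold $U_X(t)$. It gives
\[
1/\eta_X=\min\{s+u/\eta_W:\ \varphi(s,u)\geq1\}.
\]
By homogeneity, this is equivalent to the stated maximum. Cases A and B are immediate, and in case D the maximum is at an endpoint.

In case C with $\gamma\neq0,-\infty$, put $T=\sigma+(1-\sigma)\eta_W^\rho$ and $\sigma'=\sigma/T$. Then $\varphi\{s,\eta_W(1-s)\}$ equals $T^{1/\rho}$ times the link of case C with weight $\sigma'$, evaluated at $(s,1-s)$. The maximum is therefore $T^{1/\rho}$, attained only at $s=\sigma'$. For $\gamma=0$ it is $\eta_W^{1-\sigma}$, attained only at $s=\sigma$. For $\gamma=-\infty$, equating the two arguments of the minimum gives $\{\sigma+(1-\sigma)/\eta_W\}^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LT}]
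Let $x(t)=U_X(t)$, so that $\bar F_X\{x(t)\}=e^{-t}$ for large $t$. Let $Z=U_W(E)$, where $(E,p)$ is either $(E_1,1)$ or $(E_\wedge,1/\eta_W)$. All distributions below are conditional on $RZ>x(t)$. By Lemma~\ref{lem:cover}, $(E_0,E)/t$ converges in probability to the unique minimizer $(s_p,u_p)$ of $s+pu$ subject to $\varphi(s,u)\geq1$. This minimizer is $(1,0)$ in case A and $(0,1)$ in case B. In case C, the previous proof gives $s_1=\sigma$ and $s_{1/\eta_W}=\sigma\eta_X^{-1/(1-\gamma)}$.

\noindent 1. Put $\tau=\Lambda_R\{x(t)/Z\}$. By lack of memory, $E'=E_0-\tau$ is standard exponential, so $\tau/t\to s_p>0$ in probability. We have $S_R(\tau)\leq\log\{x(t)/Z\}<S_R(\tau+\delta)$ for every $\delta>0$. Smoothness holds locally uniformly in $z$, by monotonicity. Together with regular variation of $a_R$, it gives
\[
\log\{RZ/x(t)\}=\{E'+o_{\P}(1)\}\,s_p^{\gamma_R-1}a_R(t)/t .
\]
With $m(t)=s_1^{\gamma_R-1}a_R(t)/t$, it follows that for $z>0$,
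\begin{equation}\label{eq:over}
\frac{\bar F_X\{x(t)e^{zm(t)}\}}{\bar F_X\{x(t)\}}\to e^{-z},\qquad
\frac{\bar F_{X_\wedge}\{x(t)e^{zm(t)}\}}{\bar F_{X_\wedge}\{x(t)\}}\to e^{-z/\eta_X}.
\end{equation}

\noindent 2. Put $\tau=\Lambda_W\{x(t)/R\}$ instead. Given $R$, the variable $E$ is conditioned to exceed $\tau$. By \eqref{eq:LT} for $(W_1,W_2)$, we have $\P(E>y+z)/\P(E>y)\to e^{-pz}$ as $y\to\infty$. In particular, this ratio tends to zero as $z\to\infty$, uniformly in $y\geq0$. So $E-\tau$ is tight, $\tau/t\to1$ in probability, and $E-\tau$ converges in distribution to an exponential variable with rate $p$. The argument of part 1, with $S_W$ in place of $S_R$, gives \eqref{eq:over} with $m(t)=a_W(t)/t$.

In both cases, the first limit in \eqref{eq:over} shows that $\log\{x(t+z)/x(t)\}\sim zm(t)$. The second then gives $\bar F_{X_\wedge}\{x(t+z)\}/\bar F_{X_\wedge}\{x(t)\}\to e^{-z/\eta_X}$ for all $z>0$, which is \eqref{eq:LT}.
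\end{proof}

\end{document}
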